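\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Si}{\Sigma^{\infty}_{\T}}
\newcommand{\iHom}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
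\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The motivic Becker-Gottlieb transfer for arbitrary algebraic groups]{The motivic Becker-Gottlieb transfer for arbitrary algebraic groups: the construction and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Becker-Gottlieb transfer in the motivic stable homotopy category itself, with no \'etale localization, for smooth fiber bundles whose structure group is any group scheme of finite type over any field. In this generality the characteristic exponent must be inverted, and we give conditions under which it need not be. We also show that, in contrast with topology, the structure group cannot be dispensed with: over every field there is an \'etale locally trivial bundle of affine spaces with no transfer.
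\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction

2. Basic framework for equivariant spectra

3. Spanier-Whitehead duality in the equivariant setting

4. Construction of the transfer

5. Bundles without a transfer

6. Appendix: Homotopies on suspended hypersurfaces

\section{\bf Introduction}

An example shows what is at stake. Let $H$ be a closed subgroup of $G=\mathrm{PGL}_n$, and consider the bundle $BH\to BG$ with fiber $G/H$. In topology, Becker and Gottlieb \cite{BG75} provide a stable map in the opposite direction, and the composite acts on cohomology as multiplication by $\chi(G/H)$. One would like such a map in the motivic stable homotopy category $\SH(k)$, where it would act on Chow groups. Hoyois \cite[Remark 3.5]{Ho} constructs one for smooth proper maps. Levine \cite[\S1]{Lev} does so for smooth maps that are dualizable over the base, and checks this condition for Nisnevich locally trivial bundles with dualizable fiber. In general, our bundle is neither proper nor Nisnevich locally trivial.

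Carlsson and Joshua \cite[Theorem 1.3]{CJ1} construct a transfer for torsors under any linear algebraic group over a perfect field, with smooth quasi-projective base and dualizable fiber. When the group is not special, they assume the field infinite and obtain the transfer only after smashing with $R\epsilon_*\epsilon^*\mathbb S$, where $\epsilon$ is the map from the \'etale to the Nisnevich site: see \cite[\S8]{CJ1}. Such a map does not by itself act on theories without \'etale descent. Their transfer is studied further in \cite{CJ2} and \cite{JP}. The splitting principle of \cite{An} is restricted to Nisnevich locally trivial torsors. As explained in \cite[\S\S1, 4]{CJ1}, equivariant Spanier-Whitehead duality was not available, for lack of an equivariant form of Gabber's alterations.

We prove the required duality without equivariant alterations, and so obtain the transfer with no \'etale localization. We then determine which of the remaining hypotheses are needed.

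\vskip .2cm
{\bf Standing conventions.}
\begin{enumerate}
\item {\it The base field} $k$ is arbitrary, of characteristic exponent $p$. Schemes are quasi-compact and quasi-separated.
\item {\it The group} $G$ is any group scheme of finite type over $k$. It need not be special, connected, affine or smooth. Torsors are fppf torsors, and $\cB G$ is their classifying stack.
\item {\it The coefficients} are an $E_\infty$-ring spectrum $\cE\in\SH(k)$, for example $\mathbb S$ or $\mathbb S[1/p]$. For a $k$-scheme $B$, we write $\cD(B)$ for the $\infty$-category of $\cE$-modules in $\SH(B)$.
\end{enumerate}
We consider three alternative hypotheses.
\begin{enumerate}[\rm(A)]
\item $p$ is invertible in $\cE$. This is no condition in characteristic zero.
\item $G$ is smooth, and every $G$-torsor over an extension field of $k$ is split by a finite extension of degree prime to $p$. Examples are special groups, finite groups of order prime to $p$, $\mathrm O_n$ for $p\neq2$, and $\mathrm{PGL}_n$ for $n$ prime to $p$.
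\item $G$ is smooth, $k$ is perfect, and every $k$-variety admits a proper birational map from a smooth one. No equivariance or functoriality is required of this map.
\end{enumerate}

By an {\it equivariant spectrum} we mean an object $M$ of $\cD(\cB G)$, that is, a compatible family of objects $M_B\in\cD(B)$ indexed by the $G$-torsors $E\to B$. It is {\it constructible} if every $M_B$ is compact.

\begin{theorem}[Dualizability]\label{duality}
Let $M\in\cD(\cB G)$ be constructible. Under {\rm(A)} or {\rm(C)}, $M$ is dualizable. Under {\rm(B)}, $M$ is dualizable if and only if its underlying object in $\cD(k)$ is.
\end{theorem}

{\it The Borel construction.} Let $X$ be a smooth $G$-scheme of finite type. For a torsor $E\to B$, let $\pi:X_E=E\times_GX\to B$ be the associated bundle, which is a smooth algebraic space over $B$. For a simplicial presheaf $\cY$ on $\Sm_k$ with a map to $\cB G$, put $\cY_X=\cY\times_{\cB G}[X/G]$.

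The main example is $\cY=E\times_GY$, where $Y$ is a simplicial presheaf with $G$-action and the quotient is sheafified in a topology in which $E$ is locally trivial. Then $\cY_X=E\times_G(Y\times X)$. Taking for $E$ the approximations $EG^{gm,m}$ to the universal torsor of a linear group, and their colimit, one obtains all three contexts of \cite[Theorem 1.3]{CJ1}.

\begin{theorem}[The transfer]\label{main}
Let $f:X\to X$ be an equivariant map. Assume {\rm(A)}, or {\rm(C)}, or that {\rm(B)} holds and $\cE\wedge X_+$ is dualizable in $\cD(k)$.
\begin{enumerate}[\rm(i)]
\item For every $G$-torsor $E$ over every $k$-scheme $B$, the object $\cE\wedge X_{E+}$ is dualizable in $\cD(B)$. There is a transfer $\tr_B(f):\one_B\to\cE\wedge X_{E+}$, coherently compatible with base change, and $\pi\circ\tr_B(f)$ is the trace of $f_E$.
\item For every $\cY\to\cB G$ there is a transfer
\[\tr(f_{\cY}):\cE\wedge\cY_+\longrightarrow\cE\wedge(\cY_X)_+\]
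in $\cD(k)$. It is natural in $\cY$ and compatible with homotopy colimits.
\item Suppose the motivic Eilenberg-MacLane spectrum $HR$ of a commutative ring $R$ is an $\cE$-algebra. Let $\Lambda(f)\in R$ be the trace of $f$ on $HR\wedge X_+$. For $B$ smooth over $k$, the endomorphism $\tr(f_B)^*\pi^*$ of $H^{*,*}(B,R)$ is multiplication by $\Lambda(f)$.
\end{enumerate}
\end{theorem}

Thus the transfer always exists in $\SH(k)[1/p]$. Proposition \ref{sharp} shows that $p$ must be inverted if non-smooth groups or imperfect fields are allowed. It also shows that, for non-special groups, $X$ cannot be replaced by an arbitrary dualizable presheaf.

In topology the structure group can be removed altogether \cite{BG76}. The strongest statement one could hope for is therefore that every \'etale locally trivial bundle with smooth fiber has a transfer in $\SH(k)[1/p]$. This is false over every field, already when the fiber is an affine space.

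\begin{theorem}\label{counter}
Let $k$ be any field and $\ell\geq5$ a prime different from $p$. There are an integer $n$ and a map $\pi:W\to B$ of smooth affine $k$-schemes such that
\begin{enumerate}[\rm(i)]
\item $\pi$ becomes the trivial $\A^n$-bundle over a cyclic \'etale cover of $B$ of degree $\ell$, and
\item $\pi^*:H^{*,*}(B,\Z/\ell)\to H^{*,*}(W,\Z/\ell)$ is not injective.
\end{enumerate}
Since $\chi(\A^n)=1$, no transfer for $\pi$ can satisfy Theorem {\rm\ref{main}(iii)}.
\end{theorem}

\begin{remark}
One case remains conditional: the integral transfer for a smooth group over a perfect field of positive characteristic, when the hypotheses attached to (B) are not known to hold. Theorem \ref{main} reduces it to the non-equivariant resolution statement in (C). A formalized proof of resolution in all characteristics has been announced; see the account in \cite{PS}. We make no use of it.
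\end{remark}

Section 2 fixes the framework. Section 3 proves Theorem \ref{duality}, by combining the K\"unneth formula of Jin and Yang \cite{JY} and the results of Elmanto and Khan \cite{EK} with a form of Kleiman's transversality argument. Section 4 constructs the transfer, by the formula of Dold and Puppe \cite{DP} applied over the base as in \cite{Lev}. Section 5 contains the counterexamples. Theorem \ref{counter} depends on a result that converts motivic homotopies into polynomial automorphisms, which is proved in the appendix.

\section{\bf Basic framework for equivariant spectra}

We use the six operations on $\cD(-)$ freely; see \cite{CD} and \cite[Appendix C]{Ho}. For $M,N\in\cD(B)$, let
\[\kappa(M,N):\iHom(M,\one)\wedge N\to\iHom(M,N)\]
be the canonical map. We recall the following facts.
\begin{enumerate}[\rm(F1)]
\item $M$ is dualizable if and only if $\kappa(M,M)$ is invertible. The map $\kappa$ commutes with smooth pull-back, and pull-back to a Nisnevich cover is conservative. Hence dualizability is Nisnevich local \cite[\S1]{Lev}.
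\item A universal homeomorphism of $k$-schemes induces an equivalence on $\SH(-)[1/p]$ \cite[Theorem 2.1.1]{EK}.
\item If $B$ has finite dimension, the pull-backs to the points of $B$ are jointly conservative \cite[Proposition B.3]{BH}.
\item For a field $K$, the endomorphism ring of the sphere spectrum is $\mathrm{GW}(K)$ (Morel; see \cite[Theorem 10.12]{BH}). In positive characteristic, its elements of rank zero are nilpotent.
\end{enumerate}

\begin{definition}
We set $\cD(\cB G)=\lim_{(B,E)}\cD(B)$, the limit being over all $k$-schemes $B$ with a $G$-torsor $E$. The {\it underlying object} of $M\in\cD(\cB G)$ is its value on the trivial torsor over $\Spec k$.
\end{definition}

This is a limit of symmetric monoidal $\infty$-categories, so $M$ is dualizable if and only if every $M_B$ is \cite[Proposition 4.6.1.11]{HA}.

\begin{lemma}\label{constructible}
For a smooth $G$-scheme $X$ of finite type, the objects $\cE\wedge X_{E+}$ form a constructible object $M_X$ of $\cD(\cB G)$. The functor $X\mapsto M_X$ takes products to smash products.
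\end{lemma}

\begin{proof}
By fppf descent, $X_E$ is a quasi-compact and quasi-separated algebraic space, smooth over $B$. By \cite[Tag 08GP]{St}, it is built from affine schemes \'etale over it by finitely many Nisnevich squares. These squares give homotopy pushouts of motivic spaces and are stable under base change. So the motivic space $X_E$ is compact, and its formation commutes with base change. Finally, $(X\times X')_E=X_E\times_BX'_E$.
\end{proof}

\begin{lemma}\label{charts}
\begin{enumerate}[\rm(i)]
\item A quasi-separated algebraic space, smooth over a scheme $B$ and having a $k(b)$-point over $b\in B$, has a section over a Nisnevich neighborhood of $b$.
\item Let $\mathcal X$ be $\cB G$ or a quasi-separated algebraic space, and let $B\to\mathcal X$ be a map from a scheme. There are a smooth map $U\to\mathcal X$ with $U$ affine and a Nisnevich cover $B'\to B$ such that $B'\to\mathcal X$ lifts to $U$.
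\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 6.3]{LMB}, every field-valued point of such an $\mathcal X$ lifts, without extending the field, to an affine scheme smooth over $\mathcal X$. This reduces (i) to the case of schemes, where it is Hensel's lemma.

For (ii), choose such a chart $U_b$ for each $\Spec k(b)\to\mathcal X$ and apply (i) to $B\times_{\mathcal X}U_b$. Finitely many of the resulting neighborhoods form a Nisnevich cover, because the set of points that lift to a given \'etale $B$-scheme is open in the constructible topology. Let $U$ be the disjoint union of the corresponding $U_b$.
\end{proof}

\section{\bf Spanier-Whitehead duality in the equivariant setting}

The only input from resolution or alterations is the following non-equivariant statement. It is a case of the K\"unneth formulas of \cite[\S2]{JY}. We give the argument, since (C) is weaker than the form of resolution assumed there.

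\begin{lemma}\label{kunneth}
Assume that $k$ is perfect and that {\rm(A)} or {\rm(C)} holds. Let $U$ be a smooth affine $k$-scheme, and let $p_1,p_2:U\times U\to U$ be the projections. If $M,N\in\cD(U)$ and $M$ is compact, then $\kappa(p_1^*M,p_2^*N)$ is invertible.
\end{lemma}

\begin{proof}
The compact objects of $\cD(U)$ are generated, as a thick subcategory, by the Tate twists of the objects $g_*\one_V$, where $g:V\to U$ is proper and $V$ is smooth over $k$. Under (A) this follows from a theorem of Bondarko and D\'eglise; see \cite[Proposition 3.1.3]{EK}.

Under (C), it holds without the smoothness condition by \cite[Proposition 4.2.13]{CD}, and we may take $V$ reduced. Resolving the components of $V$ gives a proper map $V'\to V$ with $V'$ smooth. It is an isomorphism outside a closed subset $Z$, and both $Z$ and its preimage $Z'$ have dimension less than $\dim V$. By localization and proper base change, the direct images on $U$ of $\one_V$, $\one_{V'}\oplus\one_Z$ and $\one_{Z'}$ form a cofiber sequence. Induction on $\dim V$ gives the generation statement.

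The objects $M$ for which the lemma holds form a thick subcategory stable under twists. So we may take $M=g_*\one_V$. Let $\cD(U)$ act on $\cD(U\times U)$ through $p_2^*$. The functor $N\mapsto\iHom(p_1^*M,p_2^*N)$ is right adjoint to the $\cD(U)$-linear functor $p_{2\#}(p_1^*M\wedge-)$, and $\kappa(p_1^*M,p_2^*N)$ is its projection map.

Put $\bar g=g\times\id_U$ and $q=p_2\bar g$, so that $\bar g$ is proper and $q$ is smooth. Proper base change, the projection formula and purity give equivalences of $\cD(U)$-linear functors
\[p_{2\#}(p_1^*M\wedge-)\simeq p_{2\#}\,\bar g_*\,\bar g^*\simeq q_\#\,\Sigma^{g^*T_U-T_V}\,\bar g^*.\]
The three functors on the right have right adjoints $q^*$, $\Sigma^{T_V-g^*T_U}$ and $\bar g_*$. Each of these satisfies the projection formula, and hence so does their composite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
{\it Step 1. Suppose that $k$ is perfect, $G$ is smooth, and {\rm(A)} or {\rm(C)} holds.} By Lemma \ref{charts}(ii) and (F1), it suffices to show that $M_U$ is dualizable when $U$ is affine and $U\to\cB G$ is smooth. Such a $U$ is smooth over $k$.

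Since $G$ is smooth, so is the diagonal of $\cB G$. Therefore the algebraic space $U\times_{\cB G}U$ is {\it smooth over $U\times U$}. Apply Lemma \ref{charts}(ii) to the diagonal $U\to U\times_{\cB G}U$. We obtain an affine scheme $U_1$, smooth over $U\times_{\cB G}U$, and so a smooth map $(s,t):U_1\to U\times U$. By construction $t$ has sections Nisnevich locally, so $t^*$ is conservative. Also $s^*M_U\simeq t^*M_U$, because the two torsors on $U_1$ are isomorphic.

By Lemma \ref{kunneth}, $\kappa(p_1^*M_U,p_2^*M_U)$ is invertible. Its pull-back along the smooth map $(s,t)$ is
\[\kappa(s^*M_U,t^*M_U)\simeq\kappa(t^*M_U,t^*M_U)\simeq t^*\kappa(M_U,M_U).\]
Hence $\kappa(M_U,M_U)$ is invertible.

\vskip .1cm
{\it Step 2. Suppose {\rm(A)} holds.} Let $k_1$ be the perfect closure of $k$, and let $G_1=(G_{k_1})_{\rm red}$, a smooth subgroup of $G_{k_1}$. The quotient $G_{k_1}/G_1$ is a finite local scheme with residue field $k_1$. For a torsor $E\to B$, the quotient $B_1=E_{k_1}/G_1$ is therefore a scheme, and $B_1\to B$ is a universal homeomorphism. Over $B_1$ the torsor reduces to $G_1$. Step 1, applied over $k_1$ to the restriction of $M$ to $\cB G_1$, shows that $M_{B_1}$ is dualizable. By (F2), so is $M_B$.

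\vskip .1cm
{\it Step 3. Suppose {\rm(B)} holds and the underlying object is dualizable.} We may assume $p>1$. Take $U$ as in Step 1, and let $\Psi$ be the cofiber of $\kappa(M_U,M_U)$. As $M_U$ is compact, $\iHom(M_U,-)$ preserves colimits. So Step 2, with coefficients $\cE[1/p]$, gives $\Psi[1/p]=0$.

Let $x\in U$, and choose an extension $K/k(x)$ of degree $d$ prime to $p$ that splits the torsor. It is separable. By Lemma \ref{charts}(i), the torsor is trivial on an \'etale $U$-scheme that has a point over $x$ with residue field $K$. There $M$ is dualizable, so $\Psi_K=0$. Consequently $(\Spec K)_+\wedge\Psi_x=0$, and the Euler characteristic of $\Spec K$ in $\mathrm{GW}(k(x))$ annihilates $\Psi_x$. This element has rank $d$, so it is a unit of $\mathrm{GW}(k(x))_{(p)}$ by (F4). By (F3), $\Psi_{(p)}=0$. Hence $\Psi=0$. The converse assertion under (B) is clear.
\end{proof}

\section{\bf Construction of the transfer}\label{construction}

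We now prove Theorem \ref{main}. By Lemma \ref{constructible} and Theorem \ref{duality}, $M=M_X$ has a dual $DM$ in $\cD(\cB G)$. Nothing else about the hypotheses is used in this section.

\vskip .1cm
{\it Step 1. The universal transfer.} The diagonal of $X$ gives $\Delta:M\to M\wedge M$. Form the composite
\[\one\xrightarrow{\rm coev}M\wedge DM\simeq DM\wedge M\xrightarrow{\id\wedge\Delta f}DM\wedge M\wedge M\xrightarrow{{\rm ev}\wedge\id}M\]
in $\cD(\cB G)$, and let $\tr_B(f)$ be its component at $(B,E)$. These components are coherently compatible with base change, since they come from one map in the limit. The projection $\pi$ is a counit for $\Delta$, so $\pi\circ\tr_B(f)$ is the trace of $f_E$. This proves (i).

\vskip .1cm
{\it Step 2. Passage to $\cD(k)$.} If $a:B\to\Spec k$ is smooth, put $\tr(f_B)=a_\#\tr_B(f):\cE\wedge B_+\to\cE\wedge X_{E+}$. This is natural in $(B,E)$. Simplicial presheaves on $\Sm_k$ over $\cB G$ are freely generated under homotopy colimits by such pairs. The functors $\cY\mapsto\cE\wedge\cY_+$ and $\cY\mapsto\cE\wedge(\cY_X)_+$ both preserve homotopy colimits, the second because these commute with base change. So the natural transformation extends uniquely to all $\cY$. This proves (ii).

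\vskip .1cm
{\it Step 3. Normalization.} By Step 1, $\tr(f_B)^*\pi^*$ is multiplication by the image of the trace of $f_E$ in $H^{0,0}(B,R)$. This image is a locally constant function on $B$. Traces commute with base change and $E$ is trivial at every geometric point, so the function is the constant $\Lambda(f)$. This proves (iii). \qed

\begin{example}
Let $H$ be any closed subgroup scheme of a smooth group $G$. Taking $X=G/H$ and $\cY=\cB G$, we obtain a transfer $\Si\cB G_+\to\Si\cB H_+$ in $\SH(k)[1/p]$. This settles the example in the introduction. Here and in general, an \'etale transfer as in \cite[Theorem 1.3(ii)]{CJ1} results by applying $\epsilon^*$.
\end{example}

\section{\bf Bundles without a transfer}

\subsection{The characteristic, and the finiteness of the fiber}

If $X$ is $\A^1$-contractible and $E$ is a torsor over a field $K$, a transfer with the normalization of Theorem \ref{main}(iii) gives a section of $H\Z\wedge X_{E+}\to H\Z$ over $K$.

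\begin{proposition}\label{sharp}
No such section exists in the following cases.
\begin{enumerate}[\rm(i)]
\item $k$ is any field of characteristic $p>0$, $G=\Z/p\times\mu_p$, $X=\A^{p-1}$ and $K=k(a,b)$, for a suitable action and torsor.
\item $k=K=\mathbb R$, $G=\Z/2$, $E=\Spec\mathbb C$, and $X$ is a suitable $\A^1$-contractible filtered colimit of smooth $G$-schemes.
\end{enumerate}
\end{proposition}

\begin{proof}
For $Z$ smooth and projective over $K$, a section of $H\Z\wedge Z_+\to H\Z$ gives, by duality, a zero-cycle of degree one on $Z$.

(i) On $k[z]/(z^p-1)$, let $\Z/p$ act by multiplication by $z$ and let $\mu_p$ act by $z\mapsto\zeta z$. These actions commute up to scalars, so $G$ acts on $\mathbb P^{p-1}$. The open subset $X=\{v: v(1)\neq0\}$ is stable under $\Z/p$. Like every open subset, it is stable under the infinitesimal group $\mu_p$. Let $E$ be the torsor $y^p-y=a$, $x^p=b$. Then $X_E$ is open in the Severi-Brauer variety of the cyclic algebra $[a,b)$ or of its opposite. This is a division algebra, since norms from $k(y,b)$ have $b$-adic valuation divisible by $p$. So all zero-cycles on the Severi-Brauer variety have degree divisible by $p$.

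(ii) Let $X$ be the colimit of the quadrics $\sum_{i\leq n}(x_i^2-y_i^2)=-1$, with the action $y\mapsto-y$. It is equivalent to the colimit of the $\A^n\setminus0$, which is contractible. Its twist is the colimit of the quadrics $\sum_{i\leq n}(x_i^2+y_i^2)=-1$. By compactness, a section would factor through one of them. But their projective closures are smooth and have no real points.
\end{proof}

Case (i) shows that $p$ must be inverted for non-smooth groups, even over an algebraically closed field. Taking $K$ as the base field, the trivial group, and $X_E$ as the fiber, it shows the same for imperfect fields. For the failure of integral dualizability over imperfect fields, see also \cite[Example 5.16]{AMK}.

\subsection{Dilatations}

The rest of this section proves Theorem \ref{counter}. We find a nonzero compact spectrum that is killed by a cyclic extension, realize it inside a twisted form of affine space, and use that form as a fiber. The constructions are affine modifications in the sense of \cite{KZ}. Their use to produce affine spaces in disguise goes back to Asanuma \cite{As}.

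Let $K$ be an infinite field. Let $U$ be a smooth affine $K$-scheme, $F$ a function defining a smooth divisor $D$, and $Z\subset D$ a smooth closed subscheme with ideal $I\subset\mathcal O(U)$. The {\it dilatation} of $U$ along $F$ with center $Z$ is $U'=\Spec\mathcal O(U)[I/F]$. Its formation commutes with field extensions.

In \'etale coordinates in which $I=(F,x_1,\dots,x_c)$, the dilatation is the substitution $x_i=Fx_i'$. So $U'$ is smooth, and the divisor $D'=\{F=0\}$ of $U'$ is a Zariski locally trivial bundle of affine spaces over $Z$. Moreover $U'\setminus D'=U\setminus D$. Comparing the purity cofiber sequences of $(U',D')$ and $(U,D)$, we get
\begin{equation}\label{dil}
\cofib(\Si U'_+\to\Si U_+)\simeq\T\wedge\cofib(\Si Z_+\to\Si D_+).
\end{equation}

A {\it smooth hypersurface} will mean $P=\{h=0\}\subset\A^r$, where $h$ is non-constant and generates the unit ideal together with its partial derivatives. Then
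\[P_m=\{u_1v_1+\dots+u_mv_m-h(w)=0\}\subset\A^{r+2m}\]
is again a smooth hypersurface. We need two kinds of dilatation.

\vskip .1cm
{\it Suspensions.} For $Y\subset\A^N$ smooth and closed, with a rational base point, let $S(Y)$ be the dilatation of $\A^1\times\A^N$ along the first coordinate $t$, with center $0\times Y$. Thus $S(P_m)\cong P_{m+1}$. By \cite{ADO}, there is an unstable equivalence
\begin{equation}\label{susp}
S(Y)\simeq\T\wedge Y.
\end{equation}
Indeed, the base point gives a section $\A^1\to S(Y)$. This maps the purity sequence $(\Gm)_+\to\A^1_+\to\T$ to $(\Gm\times\A^N)_+\to S(Y)_+\to\T\wedge Y_+$, and one takes cofibers.

\vskip .1cm
{\it Cones.} Let $P=\{F=0\}\subset\A^N$ be a smooth hypersurface, $Y\subset\A^{N'}$ a smooth closed subscheme, and $\phi:Y\to P$ a morphism. Let $V(\phi)$ be the dilatation of $\A^N\times\A^{N'}$ along $F$, with center $\{(\phi(y),y):y\in Y\}$. It contains a dense open subset of an affine space, so we may give it a rational base point. By \eqref{dil},
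\begin{equation}\label{cone}
\Si V(\phi)\simeq\Gm\wedge\cofib(\Si\phi_+).
\end{equation}

\begin{lemma}\label{realize}
Let $Y$ be a pointed smooth affine $K$-scheme, $P$ a pointed smooth hypersurface, and $\beta:\Si Y\to\Si P$ a map in $\SH(K)$.
\begin{enumerate}[\rm(i)]
\item For large $m$ there is a pointed smooth affine $V$ with $\Si V\simeq\Gm\wedge\T^m\wedge\cofib(\beta)$.
\item If $Y=P$ and $\beta$ becomes the identity over a field extension $K'$, we can arrange that $V_{K'}$ is an affine space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For large $m$, the map $\beta$ comes from an unstable map $\T^m\wedge Y\to\T^m\wedge P$ \cite[Theorem 5.2]{Vo}. By \eqref{susp} and Theorem \ref{isotopy}, the free homotopy class of this map contains a morphism of schemes $\phi:S^m(Y)\to P_m$. Take $V=V(\phi)$ and use \eqref{cone}.

(ii) After increasing $m$, the unstable map becomes the identity over $K'$. Write $P_m=\{F=0\}\subset\A^N$, and work over $K'$. By Theorem \ref{isotopy}, $\phi(y)=e(\xi(y))\,y$. Here $e$ is a family, parametrized by some $\A^d$, of automorphisms of $\A^N$ preserving $F$, and $\xi:P_m\to\A^d$ is a morphism. Extend $\xi$ to $\A^N$. The automorphism
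\[(z,y)\longmapsto(e(\xi(y))\,z,\;y)\]
of $\A^N\times\A^N$ preserves $F(z)$ and carries the diagonal of $P_m$ to the center of $V(\phi)$. So $V(\phi)\cong V(\id)$. The diagonal has ideal $(F(z),y-z)$. Hence the coordinate ring of $V(\id)$ is the polynomial ring $K'[z,(y-z)/F(z)]$.
\end{proof}

\begin{lemma}\label{form}
Let $C\in\SH(K)$ be compact, with $C_{K'}=0$ for some field extension $K'$. There is a pointed smooth affine $K$-scheme $V$ such that $V_{K'}$ is an affine space and some $\Sigma^{a,b}C$ is a retract of $\Si V$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the class of retracts of the spectra $\Sigma^{a,b}\Si Y_+$, with $Y$ smooth and affine.

Such a $Y$ may be replaced by the total space of its normal bundle in an affine space, and then it has trivial tangent bundle. So we may assume $Y=\{f_1=\dots=f_e=0\}\subset\A^N$, with trivial normal bundle of rank $c>0$. The smooth hypersurface $P=\{\sum y_if_i=1\}$ is a Zariski locally trivial bundle of affine spaces over $\A^N\setminus Y$, and has a rational point. Purity gives
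\[\Si P\simeq\Gm\wedge\T^{c-1}\wedge\Si Y_+.\]
We can apply this to the products of $Y$ with copies of $\Gm$, and then replace $P$ by $P_m$. It follows that for $M\in\mathcal R$, for all large $i$, and for all $j$ large in terms of $i$, the spectrum $\Gm^{\wedge i}\wedge\T^j\wedge M$ is a retract of $\Si P$ for some pointed smooth hypersurface $P$.

Now let $\alpha$ be a map between objects of $\mathcal R$. By the above, a suspension of $\alpha$ is a retract of a map $\beta$ between suspension spectra of pointed smooth hypersurfaces. Lemma \ref{realize}(i) shows that $\cofib(\alpha)\in\mathcal R$. So $\mathcal R$ is thick, and contains every compact object.

We may thus write $\Si P\simeq C_1\oplus C_2$, where $C_1$ is a suspension of $C$. The endomorphism $\beta=0\oplus\id$ becomes the identity over $K'$, and its cofiber is $C_1\oplus C_1[1]$. Apply Lemma \ref{realize}(ii).
\end{proof}

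\subsection{A compact spectrum killed by a cyclic extension}

Let $\ell$ be as in Theorem \ref{counter}. Let $k'$ be the finite separable extension of $k$ generated by $\sqrt{-1}$ and a primitive $\ell$-th root of unity $\zeta$. Put $K=k'(\theta)$ and $K'=K(\theta^{1/\ell})$. We lift to $\SH(K)$ the exact complex of permutation modules $\Z\to\Z[\Z/\ell]\to\Z[\Z/\ell]\to\Z$, which is familiar from the theory of Artin motives; compare \cite{BaG}.

\begin{lemma}\label{koszul}
There is a compact $C\in\SH(K)$ with $C_{K'}=0$ and $H^{*,0}(C,\Z/\ell)\neq0$.
\end{lemma}

\begin{proof}
A finite \'etale cover $Q\to S$ of degree $\ell$ is dualizable over $S$. So Section \ref{construction}, applied to the symmetric group with $\cE=\mathbb S$, gives maps
\[\one_S\xrightarrow{\ \tau\ }\Si Q_+\xrightarrow{\ \pi\ }\one_S\]
that are coherently natural in $(S,Q)$. Thus $Q\mapsto\pi\tau$ is a map from the groupoid of such covers to the space $\End(\one_S)$. On fundamental groups it gives homomorphisms $\omega_Q:\Aut_S(Q)\to\pi_1\End(\one_S)$, compatible with base change and with isomorphisms of covers.

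Take $S=\Spec k'[\theta^{\pm1}]$ and $Q=\{x^\ell=\theta\}$. Let $\sigma(x)=\zeta x$ and $\omega=\omega_Q(\sigma)$. {\it We claim that $\omega=0$.} Certainly $\ell\omega=0$. Let $q:S\to S$ be the squaring map. The substitution $y=x^2$ identifies $q^*Q=\{y^\ell=\theta^2\}$ with $Q$, and $q^*(\sigma^2)$ with $\sigma$. Therefore
\[2q^*\omega=\omega.\]
Now $\pi_1\End(\one_S)=[\Si S_+[1],\one]_{\SH(k')}$, and $\Si S_+=\one\oplus\Si\Gm$. The map $q$ acts on the first summand as $1$. On the second it acts as $1+\langle-1\rangle$ \cite[Lemma 3.14]{Mo}, which equals $2$ over $k'$. So the two components of $\omega$ satisfy $2\omega_0=\omega_0$ and $4\omega_1=\omega_1$. Hence $3\omega=0$, and the claim follows because $\ell\geq5$.

Pass to the generic point, and write $A=\Si(\Spec K')_+$. Naturality provides homotopies $\sigma\tau\simeq\tau$ and $\pi\sigma\simeq\pi$, and $\omega$ is, up to sign, the resulting loop $\pi\tau\simeq\pi\sigma\tau\simeq\pi\tau$. Since it vanishes, the two null-homotopies of $\pi(1-\sigma)\tau$ agree. So $1-\sigma$ factors as
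\[A\to\cofib(\tau)\xrightarrow{\ u\ }\fib(\pi)\to A.\]
Let $C=\cofib(u)$, which is compact.

Over $K'$ we have $A=\one^{\oplus\ell}$, the map $\tau$ is the diagonal and $\pi$ is the sum. Both are split. So $u$ is given by the integer matrix of $1-\sigma:\Z^\ell/\Z\to\ker(\Z^\ell\to\Z)$, which is invertible. Hence $C_{K'}=0$.

Over $K$, the group $H^{*,0}(-,\Z/\ell)$ of both $\one$ and $A$ is $\Z/\ell$, in degree zero. On these groups $\pi^*$ is bijective and $\tau^*\pi^*=\ell=0$. So $H^{*,0}(-,\Z/\ell)$ vanishes on $\fib(\pi)$ but not on $\cofib(\tau)$, and therefore not on $C$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

By Lemmas \ref{koszul} and \ref{form}, there is a pointed smooth affine $K$-scheme $V$ with $V_{K'}\cong\A^n$ whose reduced motivic cohomology mod $\ell$ is nonzero. Choose a closed immersion $\iota:V\to\A^N$, with ideal $I$. For $g\in I$, the function $g(\iota(y)+tw)$ on $V\times\A^1\times\A^N$ is divisible by $t$. So there is a morphism
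\[\pi:V\times\A^1\times\A^N\to S(V),\qquad(y,t,w)\mapsto(t,x),\quad x=\iota(y)+tw.\]

{\it Step 1. Over $K'$, the map $\pi$ is a trivial $\A^n$-bundle.} Identify $V_{K'}$ with $\A^n$, and choose $\rho:\A^N\to\A^n$ with $\rho\iota=\id$. Then $\lambda=(y-\rho(x))/t$ is regular on the source of $\pi$. Conversely, on $S(V)\times\A^n$, with coordinates $\lambda$ on the second factor, put
\[y=\rho(x)+t\lambda,\qquad w=(x-\iota(y))/t.\]
Here $w$ is regular, since the entries of $x-\iota\rho(x)$ lie in $I$ and $\iota(y)\equiv\iota\rho(x)$ modulo $t$. These formulas are inverse to $(\pi,\lambda)$ on the dense open sets $t\neq0$, and hence everywhere.

\vskip .1cm
{\it Step 2. Over $K$, the map $\pi^*$ is not injective.} The inclusion of $V\times\{1\}\times\{0\}$ in the source is an $\A^1$-equivalence. The map $\pi$ sends this subscheme into the fiber $\{t=1\}\cong\A^N$ of $S(V)$. So $\pi^*$ is zero on reduced motivic cohomology. By \eqref{susp}, the reduced motivic cohomology of $S(V)$ mod $\ell$ is nonzero.

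\vskip .1cm
{\it Step 3. Spreading out.} The field $K$ is the function field of $\Spec k'[\theta^{\pm1}]$, which is smooth over $k$. Motivic cohomology commutes with the passage to the generic fiber. So over a small enough open subset of this curve, $\pi$ extends to a map $W\to B$ of smooth affine schemes, its trivialization extends over the cover $x^\ell=\theta$, and a nonzero class in $\ker\pi^*$ extends to a class on $B$ that vanishes on $W$. \qed

\begin{remark}
By the argument of Section \ref{construction}, $H\Z/\ell\wedge W_+$ is not dualizable over $B$. So dualizability of smooth schemes is not \'etale local on the base, and Theorem \ref{duality} is not an instance of descent. By Theorem \ref{main}, the structure group of $W\to B$ cannot be reduced to any $k$-group scheme of finite type acting on $\A^n$.
\end{remark}

\section{\bf Appendix: Homotopies on suspended hypersurfaces}

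Let $K$ be an infinite field and $\{h=0\}\subset\A^r$ a smooth hypersurface. Put $F_m=\sum_{i=1}^mu_iv_i-h(w)$, so that $P_m=\{F_m=0\}$.

\begin{definition}
A {\it family} is an automorphism $e$ of $\A^{r+2m}$ over a polynomial ring $K[x_1,\dots,x_d]$ that preserves $F_m$ and satisfies $e(0)=\id$. For a $K$-algebra $A$, let $L_m(A)$ be the set of all specializations $e(\xi)$, with $e$ a family and $\xi\in A^d$.
\end{definition}

Using disjoint sets of variables, one sees that $L_m(A)$ is a group. It is functorial in $A$, commutes with finite products, and acts on $P_m(A)$. We write $z\sim z'$ for points in the same orbit.

\begin{theorem}\label{isotopy}
If $m\geq3$ and $A$ is a smooth $K$-algebra, then $P_m(A)/L_m(A)\to[\Spec A,P_m]_{\A^1}$ is a bijection.
\end{theorem}

For split quadrics, results of this kind appear in \cite{Fa} and \cite{AHW}. We follow the method of Horrocks, Quillen, Suslin, Vaserstein and Lindel (see \cite{Lam}). Patching was first applied to polynomial automorphisms in \cite{BCW}.

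The following substitutions lie in $L_m(A)$. So do those obtained from them by exchanging the letters $u_i$ and $v_i$ for some indices.
\begin{align}
u_i&\mapsto u_i+cu_j,& v_j&\mapsto v_j-cv_i&&(i\neq j,\ c\in A),\label{E1}\\
w&\mapsto w+u_ic,& v_i&\mapsto v_i+\big(h(w+u_ic)-h(w)\big)/u_i&&(c\in A^r).\label{E2}
\end{align}
Let $z_*$ be the point with $u_1=1$, $v_1=h(0)$ and all other coordinates zero.

\begin{lemma}\label{moves}
\begin{enumerate}[\rm(i)]
\item If the coordinates $u_2,\dots,u_m$ of $z\in P_m(A)$ generate $A$, then $z\sim z_*$.
\item Let $m\geq1$. Given finitely many points of $P_m$ with values in extension fields of $K$, some element of $L_m(K)$ moves them all into $\{u_m\neq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use \eqref{E1} to make $u_1=1$, and \eqref{E2} to make $w=0$. Then use \eqref{E1} and its variants to clear $u_i$ and $v_i$ for $i\geq2$. The equation forces $v_1=h(0)$.

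(ii) Use \eqref{E1} to replace $v_m$ by $v=v_m+\sum_{j<m}c_j'v_j$. Then apply the variant of \eqref{E2} that replaces $u_m$ by
\[u_m+\big(h(w+vc)-h(w)\big)/v.\]
At each given point this is a non-constant polynomial in $(c,c')$. If some $v_j\neq0$, this is because $h$ is non-constant. If all $v_j=0$, then $h(w)=0$, so $dh(w)\neq0$, and the polynomial is $u_m+dh(w)\cdot c$. As $K$ is infinite, some $K$-valued $(c,c')$ is a zero of none of these polynomials.
\end{proof}

From now on fix $m\geq3$, and write $P=P_m$ and $L=L_m$. A {\it patching square} consists of an \'etale map $A_0\to A_1$ and an element $a\in A_0$ with $A_0/a\cong A_1/a$. We put $A_2=A_0[1/a]$ and $A_{12}=A_1[1/a]$. Then $A_0=A_1\times_{A_{12}}A_2$. Adjoining variables to a patching square gives another one.

\begin{lemma}\label{patch}
\begin{enumerate}[\rm(i)]
\item Let $e$ be a family, $a\in A$ and $\xi\in A[1/a]^d$. There is an $N$ such that $e(\xi')e(\xi)^{-1}$ comes from $L(A)$ whenever $\xi'\in\xi+a^NA^d$.
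\item In a patching square, every element of $L(A_{12})$ has the form $g_1g_2$ with $g_i$ coming from $L(A_i)$.
\item Let $A$ be a domain and $z\in P(A[s])$. If $z\sim z_*$ over $A_{\mathfrak m}[s]$ for every maximal ideal $\mathfrak m$, then $z\sim z(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $n$ with $\xi\in a^{-n}A^d$. The automorphism $e(x+y)e(x)^{-1}$ and its inverse are polynomial in $(x,y)$ and equal the identity at $y=0$. Substitute $(\alpha^{-n}x,\alpha^Ny)$ for $(x,y)$, where $\alpha$ is a new variable. For large $N$ no denominators remain, so we obtain a family over $K[\alpha,x,y]$. It specializes to the required element.

(ii) Let $e(\xi)\in L(A_{12})$, and choose $N$ by (i) for $A_1$. Since $A_{12}=A_2+a^NA_1$, some $\xi'\in\xi+a^NA_1^d$ comes from $A_2^d$. Write $e(\xi)=\big(e(\xi')e(\xi)^{-1}\big)^{-1}e(\xi')$.

(iii) Let $J$ be the set of $a\in A$ such that $z(s+ay)\sim z(s)$ over $A[s,y]$. The substitutions $s\mapsto s+a'y$ and $y\mapsto cy$ show that $J$ is an ideal. Over $A_{\mathfrak m}[s]$ we have $z\sim z_*\sim z(0)$. So $z(s)=e(\xi(s))z(0)$ over $A[1/a][s]$, for some $a\notin\mathfrak m$. Then
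\[z(s+a^{N}y)=e\big(\xi(s+a^{N}y)\big)\,e\big(\xi(s)\big)^{-1}z(s).\]
By (i), applied to the domain $A[s,y]$, we get $a^{N}\in J$ for large $N$. Hence $1\in J$, and we put $s=0$.
\end{proof}

\begin{proposition}\label{invariance}
If $A$ is a smooth $K$-algebra and $z\in P(A[s_1,\dots,s_n])$, then $z\sim z(0)$.
\end{proposition}

\begin{proof}
Write $s=(s_1,\dots,s_n)$.

{\it Step 1. If $K_1\supset K$ is a field, every $z\in P(K_1[s])$ is equivalent to $z_*$.} By Lemma \ref{moves}(ii), we may assume $u_m\neq0$. For $n=0$ we conclude by Lemma \ref{moves}(i). For $n>0$, a linear change of variables makes $u_m$ monic in $s_n$ up to a scalar. Let $A'$ be a local ring of $K_1[s_1,\dots,s_{n-1}]$. The ring $A'[s_n]/(u_m)$ is semi-local, and $z$ defines a point of $P_{m-1}$ over it. By Lemma \ref{moves}(ii), an element of $L_{m-1}(K)\subset L(K)$, which fixes $u_m$ and $v_m$, makes $u_{m-1}$ invertible in this ring. Since $m\geq3$, Lemma \ref{moves}(i) gives $z\sim z_*$ over $A'[s_n]$. By Lemma \ref{patch}(iii), $z\sim z|_{s_n=0}$. Now use induction on $n$.

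\vskip .1cm
{\it Step 2. If $U$ is a smooth integral affine $K$-scheme and $x\in U$, every $z\in P(\mathcal O_{U,x}[s])$ is equivalent to $z_*$.} We use induction on $d=\dim U$, for all $n$ at once. Shrinking $U$, we may assume $z$ is defined over $\mathcal O(U)[s]$. By Step 1, $z\sim z_*$ over $\mathcal O(U)[1/b][s]$ for some $b\neq0$. Let $Z$ be the reduced zero locus of $b$. If $x\notin Z$ we are done, and this covers the case $d=0$.

Otherwise we apply Gabber's presentation lemma \cite[Theorem 3.1.1]{CHK}. It gives a neighborhood $U'$ of $x$, an open $T\subset\A^{d-1}$ and an \'etale map $\varphi:U'\to\A^1\times T$ with the following properties: $Z'=Z\cap U'$ is finite over $T$, $\varphi|_{Z'}$ is a closed immersion, and $\varphi^{-1}\varphi(Z')=Z'$.

Let $O$ be the local ring of $T$ at the image of $x$, and change base to $O$. Then $Z'$ is semi-local, so we can shrink $U'$ to an affine neighborhood $\Spec A_1$ of $Z'$. As $A_0=O[t]$ is factorial, the divisor $\varphi(Z')$ is defined by one element $a$. This is a patching square, and $b$ is invertible in $A_{12}$.

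By Lemma \ref{patch}(ii), $z=g_1g_2z_*$ over $A_{12}[s]$, with $g_i\in L(A_i[s])$. The points $g_1^{-1}z$ and $g_2z_*$ glue to a point of $P(O[t,s])$. By induction this point is equivalent to $z_*$. Hence $z\sim z_*$ over $A_1[s]$, and so over $\mathcal O_{U,x}[s]$.

\vskip .1cm
{\it Step 3.} We may assume that $A$ is a domain. Step 2 and Lemma \ref{patch}(iii), applied to $A[s_1,\dots,s_{n-1}]$, give $z\sim z|_{s_n=0}$. Induction on $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isotopy}]
Points in the same orbit are joined by a path $e(s\xi)z$. Together with Proposition \ref{invariance}, this shows that $P(A)/L(A)=\pi_0P(A[\Delta^\bullet])$. By \cite[Proposition 2.1.3]{AHW}, this set equals $[\Spec A,P]_{\A^1}$, provided that $A\mapsto P(A[\Delta^\bullet])$ takes patching squares of smooth algebras to homotopy cartesian squares.

Fix such a square, and write $Z_i=P(A_i[\Delta^\bullet])$ and $\Gamma_i=L(A_i[\Delta^\bullet])$. Thus $Z_0=Z_1\times_{Z_{12}}Z_2$. By Proposition \ref{invariance}, each $Z_i$ is a disjoint union of $\Gamma_i$-orbits of vertices. In particular it is a Kan complex.

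We use the following observation twice. An equivariant map onto the orbit of a vertex under a simplicial group is a Kan fibration if its fiber over that vertex is a Kan complex. Indeed, its pull-back along the surjection from the group is a product projection.

First consider $\mu:\Gamma_{12}\times Z_{12}\to Z_{12}\times Z_{12}$, given by $(g,z)\mapsto(gz,z)$. It is equivariant for $\Gamma_{12}\times\Gamma_{12}$, and its fibers over vertices are empty or isomorphic to simplicial groups. So $\mu$ is a Kan fibration. Therefore
\[Q=\{(z_1,z_2,g)\in Z_1\times Z_2\times\Gamma_{12}: z_1=gz_2\text{ in }Z_{12}\}\]
is the homotopy pull-back of $Z_1\times Z_2\to Z_{12}\times Z_{12}$ along $\mu$.

Next consider the projection $Q\to\Gamma_{12}$. It is equivariant for $\Gamma_1\times\Gamma_2$, which acts transitively on the target in each degree by Lemma \ref{patch}(ii). Its fiber over the identity is $Z_0$, so it is also a Kan fibration. Hence $Z_0$ is the homotopy pull-back of $Q\to\Gamma_{12}\times Z_{12}$ to $\{1\}\times Z_{12}$. On this subset $\mu$ is the diagonal. Composing the two homotopy pull-backs gives $Z_0\simeq Z_1\times^h_{Z_{12}}Z_2$.
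\end{proof}

\end{document}
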